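\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}

\title[Many-particle Hardy inequalities]
{A product formula, multipolar and many-particle Hardy inequalities for the fractional Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we study the best constant in the $N$-particle Hardy inequality for $(-\Delta)^s$ on $\R^d$, where $0<s\le1$ and $d>2s$. We find its exact value when $N(d-2s)$ is small, its asymptotic value as $d\to\infty$ uniformly in $N$, and its size up to an absolute factor in all cases. These results rest on a formula for $(-\Delta)^s$ of a product of powers of quadratic functions. The same formula gives optimal multipolar Hardy inequalities and a sharp three-particle inequality for every order $0<s<d/2$.
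\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and the main results}

Good inequalities tend to outgrow the setting in which they were born. Hardy's inequality started as a statement about series, and it is now the usual way of saying that a quantum particle does not fall into an attracting centre. For one particle and one centre the question of the best constant has long been closed. Much less is known when there are several centres, or when several particles attract each other.

Let us first recall the one-particle inequality. For $0<s<d/2$ we put
\[
\nu=\frac d2-s,\qquad H=4^s\frac{\Gamma(\nu/2+s)^2}{\Gamma(\nu/2)^2},\qquad B=4^s\frac{\Gamma(\nu+2s)}{\Gamma(\nu)} .
\]
Then for all $f\in C_0^\infty(\R^d)$ we have
\begin{equation}\label{herbst}
\langle(-\Delta)^sf,f\rangle\ge H\int_{\R^d}\frac{|f(x)|^2}{|x|^{2s}}\,dx ,
\end{equation}
and the constant is sharp (see \cite{He,Y}). For $N\ge2$ particles $x_1,\dots,x_N\in\R^d$ we write $r_{ij}=|x_i-x_j|$ and $\cE(u)=\sum_{i=1}^N\langle(-\Delta_{x_i})^su,u\rangle$. Let $\kappa_N=\kappa_N(d,s)$ be the largest constant for which
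\begin{equation}\label{many}
\cE(u)\ge\kappa_N\int_{\R^{dN}}\sum_{i<j}\frac{|u|^2}{r_{ij}^{2s}}\,dx,\qquad u\in C_0^\infty(\R^{dN}).
\end{equation}
No symmetry is imposed on $u$. Sharing the kinetic energy equally among the pairs, one gets $\kappa_N\ge2H/(N-1)$ from \eqref{herbst}.

The problem of determining $\kappa_N$ goes back to M.~Hoffmann-Ostenhof, T.~Hoffmann-Ostenhof, Laptev and Tidblom \cite{HHLT}, who treated $s=1$. They proved that $\kappa_N\ge(d-2)^2/N$ for $d\ge3$, with a further improvement in low dimensions. Lundholm \cite{Lu} extended their results using ground states which are products of powers of the $r_{ij}$. The case $d=3$, $s=1/2$ governs the gravitational collapse of relativistic bosons. Here the bound $\kappa_N\ge4/(\pi(N-1))$ is classical \cite{LT}, and the limit of $N\kappa_N$ is a Hartree constant which is not known in closed form \cite{LY}. For antisymmetric functions, the behaviour as $N\to\infty$ was studied by Frank et al.\ \cite{FHLS}.

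For $s<1$, the method of \cite{HHLT,Lu} meets a basic obstacle: there is no finite Leibniz rule with which to apply $(-\Delta)^s$ to a product. Recently Mahadevan, Olivares and Zuniga \cite{MOZ} overcame this for three particles by means of a Selberg-type identity. They obtained a sharp inequality with a three-body potential, under the assumption $d+2s\ge4$. They leave the range $d+2s<4$ open, and they point out the difficulty of getting sharp constants for the pair potential in \eqref{many}. As far as we know, the value of $\kappa_N$ has not been found for any $N\ge3$ and $d>2s$.

Our aim in this article is to describe $\kappa_N$ for all $N$, all $0<s\le1$ and all $d>2s$. The first result gives its exact value near the critical order $s=d/2$.

\begin{thm}[Sharp many-particle Hardy inequality]\label{exact}
There is an absolute constant $c_0>0$ with the following property. Let $0<s\le1$, $d>2s$ and $N\ge2$. If $N(d-2s)\le c_0$, then
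\[
\kappa_N=2H=2\cdot4^s\,\frac{\Gamma\left(\frac{d+2s}4\right)^2}{\Gamma\left(\frac{d-2s}4\right)^2}.
\]
On the other hand, $\kappa_N<2H$ whenever $(N-2)(d-2s)>4$.
\end{thm}

Thus, on the line with $s$ close to $1/2$ and in the plane with $s$ close to $1$, arbitrarily many particles obey Hardy's inequality with the two-particle constant. The second assertion shows that the admissible number of particles is of the right order.

For the remaining parameters we need some more notation. Given $\alpha_1,\dots,\alpha_n>0$ with sum $\nu$, let $\E$ denote the average over the simplex $\{\tau_j>0,\ \sum\tau_j=1\}$ with respect to the Dirichlet distribution, whose density is proportional to $\prod\tau_j^{\alpha_j-1}$. When $n=N$ and all $\alpha_j=\nu/N$, we set
\[
\theta_N=\frac{2N}{N-1}\sum_{j<k}\tau_j\tau_k\in(0,1],\qquad G_N=\frac{2B}{N-1}\Big(\frac{N-1}{2N}\Big)^s .
\]

\begin{thm}[Explicit bounds for $\kappa_N$]\label{bounds}
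Let $0<s\le1$, $d>2s$ and $N\ge2$. Then
\[
G_N\,\E\,\theta_N^s\le\kappa_N\le G_N ,
\]
with equality on the left when $N=2$. Moreover,
\begin{equation}\label{moment}
\E\,\theta_N^s\ge\frac{\nu}{\nu+1}\left(\frac{(\nu+2)(\nu+3)}{\nu^2+4\nu+\frac{2N}{N-1}}\right)^{1-s}\ge\frac{d-2s}{d-2s+2}.
\end{equation}
In particular, $\kappa_N/G_N\to1$ as $d\to\infty$, uniformly in $N$ and $s$.
\end{thm}

For $s=1$ the lower bound is precisely the constant $(d-2)^2/N$ of \cite{HHLT}. Combining Theorem \ref{bounds} with the method behind Theorem \ref{exact}, we obtain the size of the constant without any restriction on the parameters.

\begin{cor}\label{size}
There is an absolute constant $c>0$ such that, for all $0<s\le1$, $d>2s$ and $N\ge2$,
\[
c\,\min\{2H,G_N\}\le\kappa_N\le\min\{2H,G_N\}.
\]
\end{cor}

We remark that we have not computed $c_0$, and that we do not determine $\kappa_N$ exactly for $N\ge3$ outside the range of Theorem \ref{exact}. In the relativistic case we have $\nu=1$ and $B=2$, so Theorem \ref{bounds} reads as follows.

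\begin{cor}\label{rel}
For $d=3$ and $s=1/2$ we have
\[
\sqrt{\frac{24}{N(7N-5)}}\le\kappa_N\le\sqrt{\frac{8}{N(N-1)}} .
\]
\end{cor}

The lower bound exceeds $4/(\pi(N-1))$ for every $N\ge3$. For $N\ge6$ it also exceeds the value $4\sqrt2/(\pi\sqrt{N(N-1)})$ given by the two-body reduction proposed by Hall and Lucha \cite{HL}.

The main ingredient in the proofs is a family of functions $\Phi$, with any number of singularities, for which $(-\Delta)^s\Phi/\Phi$ can be calculated. This brings us to the second theme of the article, namely inequalities with several fixed poles. For distinct points $a_1,\dots,a_n\in\R^d\cup\{\infty\}$ we put
\[
V_{jk}(x)=\frac{|a_j-a_k|^2}{|x-a_j|^2|x-a_k|^2},
\]
where factors containing $\infty$ are to be deleted. Cazacu and Zuazua \cite{CZ} proved that $-\Delta\ge\frac{(d-2)^2}{n^2}\sum_{j<k}V_{jk}$ with sharp constant; see also Devyver et al.\ \cite{DFP}. For $0<s<1$, the positivity of operators with several Hardy singularities was studied by Felli et al.\ \cite{FMO}. We extend the inequality of \cite{CZ} to all orders.

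\begin{thm}[Multipolar Hardy inequality]\label{multi}
Let $0<s<d/2$, $n\ge2$, and let $\alpha_1,\dots,\alpha_n>0$ have sum $\nu$. Then for all $f\in\dot H^s(\R^d)$ we have
\[
\langle(-\Delta)^sf,f\rangle\ge\int_{\R^d}W|f|^2\,dx,\qquad W=B\,\E\Big(\sum_{j<k}\tau_j\tau_kV_{jk}\Big)^s .
\]
If all $\alpha_j<\nu/2$, equality is attained for $f(x)=\prod_j|x-a_j|^{-2\alpha_j}$, and so $W$ cannot be increased on any set of positive measure.
\end{thm}

When $s=1$ we have $W=4\sum_{j<k}\alpha_j\alpha_kV_{jk}$, so equal weights give back the inequality of \cite{CZ}. The simplest case $n=2$, which is a conformal image of \eqref{herbst}, already shows that a sharp three-particle inequality holds below the threshold $d+2s=4$ of \cite{MOZ}, and also for $s>1$.

\begin{cor}[Three-particle Hardy inequality]\label{three}
For every $0<s<d/2$ and $u\in C_0^\infty(\R^{3d})$ we have
\[
\cE(u)\ge H\int_{\R^{3d}}\frac{r_{12}^{4s}+r_{13}^{4s}+r_{23}^{4s}}{(r_{12}r_{13}r_{23})^{2s}}\,|u|^2\,dx ,
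\]
and the constant $H$ is sharp.
\end{cor}

The plan of the paper is as follows. In Section 2, we compute the fractional Laplacian of a product of powers of quadratic functions. In Section 3, we deduce the multipolar and the three-particle inequalities. Theorem \ref{bounds} is proved in Section 4. Finally, in Section 5, we add suitable three-body factors to the product and prove Theorem \ref{exact} and Corollary \ref{size}.

\section{The fractional Laplacian of a product of quadratic functions}

In this section and the next we only assume that $0<s<d/2$.

\subsection{Dirichlet averages}
Our strategy is to write a product as an average of functions on which $(-\Delta)^s$ acts explicitly. The device is Feynman's parametrisation, in the form used by Symanzik \cite{Sy} for conformal integrals; see also Carlson \cite{Ca}. We recall that for $p_j\ge0$
\begin{equation}\label{dirmom}
\E\prod_j\tau_j^{p_j}=\frac{\Gamma(\nu)}{\Gamma(\nu+\sum p_j)}\prod_j\frac{\Gamma(\alpha_j+p_j)}{\Gamma(\alpha_j)} .
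\end{equation}
The following invariance property is classical, and we include its short proof.

\begin{lem}\label{proj}
Let $F\ge0$ be measurable on $(0,\infty)^n$ and homogeneous of degree $-\nu$. Then for any $A_1,\dots,A_n>0$ we have
\[
\E F(\tau)=\prod_jA_j^{-\alpha_j}\;\E F\Big(\frac{\tau_1}{A_1},\dots,\frac{\tau_n}{A_n}\Big).
\]
\end{lem}

\begin{proof}
Let $\chi\ge0$ satisfy $\int_0^\infty\chi(rt)\,dr/r=1$ for every $t\in(0,\infty)^n$. For example, take $\chi(t)=(\sum t_j)e^{-\sum t_j}$. Writing $t=r\tau$ with $\tau$ in the simplex, we see that
\[
\E F(\tau)=\frac{\Gamma(\nu)}{\prod\Gamma(\alpha_j)}\int_{(0,\infty)^n}F(t)\chi(t)\prod_jt_j^{\alpha_j-1}\,dt .
\]
Now replace $t_j$ by $t_j/A_j$. The transformed function $\chi$ has the same property as $\chi$, and the lemma follows.
\end{proof}

\subsection{The product formula}
Let $I=(-\Delta)^{-s}$ be the Riesz potential, whose kernel $I(x-y)$ is a positive multiple of $|x-y|^{2s-d}$. For a function $q(x)=a(|x-c|^2+h^2)$ with $a,h>0$ we put
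\[
D(q)=a\,\min q=a^2h^2 .
\]
The Euler--Lagrange equation for the extremals of the Hardy--Littlewood--Sobolev inequality \cite{Li} states that, at every point,
\begin{equation}\label{bubble}
q^{-\nu}=I\big(B\,D(q)^s\,q^{-\nu-2s}\big).
\end{equation}

\begin{prop}\label{product}
Let $q_1,\dots,q_n$, $n\ge2$, be distinct functions, each of which is either the constant $1$ or of the form $|x-c|^2+h^2$ with $h\ge0$. Let $\alpha_j>0$ have sum $\nu$ and put $\Phi=\prod q_j^{-\alpha_j}$. Then away from the zeros of the $q_j$ we have $\Phi=I(W\Phi)$, where
\[
W(x)=B\,\E\Big[D\Big(\sum_j\frac{\tau_j}{q_j(x)}\,q_j\Big)^s\Big].
\]
\end{prop}

\begin{proof}
For $t\in(0,\infty)^n$ let $q_t=\sum t_jq_j$. The $q_j$ are not all constant and have no common zero, so \eqref{bubble} applies to $q_t$. Fix $x$ and put $A_j=q_j(x)$. Lemma \ref{proj} with $F(t)=q_t(x)^{-\nu}$ gives
\[
\E\,q_\tau(x)^{-\nu}=\Phi(x).
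\]
The function $F(t)=D(q_t)^sq_t(x)^{-\nu-2s}$ is also homogeneous of degree $-\nu$, and for it the lemma gives
\[
B\,\E\big[D(q_\tau)^sq_\tau(x)^{-\nu-2s}\big]=\Phi(x)W(x).
\]
It remains to average \eqref{bubble} over $\tau$ and to use Tonelli's theorem.
\end{proof}

\begin{rem}
The function $\Phi$ is locally integrable and is bounded near infinity. By Fubini's theorem, $(-\Delta)^s\Phi=W\Phi$ holds in the sense of distributions, and hence pointwise away from the zeros of the $q_j$.
\end{rem}

\section{Multipolar and three-particle Hardy inequalities}

\subsection{Multipolar Hardy inequality}
Since the kernel of $I$ is positive, we can use the Schur test in place of a ground state representation. This is what allows $s>1$.

\begin{proof}[Proof of Theorem \ref{multi}]
Take $q_j=|x-a_j|^2$ if $a_j$ is finite and $q_j=1$ if $a_j=\infty$. A direct calculation gives
\[
D\Big(\sum_jt_jq_j\Big)=\sum_{j<k}t_jt_k|a_j-a_k|^2,
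\]
again with the factors containing $\infty$ deleted. So the function $W$ of Proposition \ref{product} is the one in the theorem. It is $O(|x-a_j|^{-2s})$ near a finite pole and $O(|x|^{-2s})$ at infinity.

Let $f\in C_0^\infty(\R^d)$, so that $\int W|f|^2<\infty$. We have
\[
2|f(x)||f(y)|\le|f(x)|^2\frac{\Phi(y)}{\Phi(x)}+|f(y)|^2\frac{\Phi(x)}{\Phi(y)} ,
\]
which together with $I(W\Phi)=\Phi$ yields
\[
\iint I(x-y)\,W(x)|f(x)|\,W(y)|f(y)|\,dx\,dy\le\int W|f|^2\,dx .
\]
Thus $Wf\in\dot H^{-s}(\R^d)$, and by the Cauchy--Schwarz inequality
\[
\Big(\int W|f|^2\Big)^2\le\langle(-\Delta)^sf,f\rangle\,\langle I(Wf),Wf\rangle\le\langle(-\Delta)^sf,f\rangle\int W|f|^2 .
\]
This proves the inequality, which extends to $\dot H^s(\R^d)$ by Fatou's lemma.

Now suppose that all $\alpha_j<\nu/2$. Near a finite pole, $W\Phi^2=O(|x-a_j|^{-4\alpha_j-2s})$ and $4\alpha_j+2s<d$. At infinity, $W\Phi^2=O(|x|^{-4(\nu-\alpha_\infty)-2s})$, where $\alpha_\infty$ is the weight of the pole $\infty$, or $0$ if there is no such pole. Here $4(\nu-\alpha_\infty)+2s>d$. Therefore
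\[
\langle I(W\Phi),W\Phi\rangle=\int W\Phi^2<\infty .
\]
This means that $\Phi=I(W\Phi)$ belongs to $\dot H^s(\R^d)$ and gives equality.
\end{proof}

\subsection{Three-particle inequality from the multipolar one}
The sharpness of our constants will come from the collision of a single pair.

\begin{lem}\label{pair}
Let $N\ge2$ and suppose that $\cE(u)\ge\kappa\int r_{12}^{-2s}|u|^2$ for all $u\in C_0^\infty(\R^{dN})$. Then $\kappa\le2H$. In particular, $\kappa_N\le2H$.
\end{lem}

\begin{proof}
Take $\varphi\in C_0^\infty(\R^d)$ and $\chi\in C_0^\infty(\R^{d(N-1)})$ with $\|\chi\|_2=1$, and let
\[
u_R(x)=R^{-d(N-1)/2}\varphi(x_1-x_2)\,\chi(x_2/R,\dots,x_N/R).
\]
Then $\int r_{12}^{-2s}|u_R|^2=\int|x|^{-2s}|\varphi|^2$. By Plancherel's theorem,
\[
\cE(u_R)=\iint\Big(|\xi|^{2s}+\Big|\frac{\eta_2}R-\xi\Big|^{2s}+\sum_{j\ge3}\Big|\frac{\eta_j}R\Big|^{2s}\Big)|\hat\varphi(\xi)|^2|\hat\chi(\eta)|^2\,d\xi\,d\eta ,
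\]
which tends to $2\langle(-\Delta)^s\varphi,\varphi\rangle$ as $R\to\infty$. The lemma follows from the sharpness of \eqref{herbst}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{three}]
For $n=2$ and $\alpha_1=\alpha_2=\nu/2$, the formula \eqref{dirmom} gives
\begin{equation}\label{two}
B\,\E(\tau_1\tau_2)^s=H ,
\end{equation}
so that $W=HV_{12}^s$. We apply Theorem \ref{multi} in each variable $x_i$, with poles at the other two particles, and add the results. This is the required inequality. Its potential is at least
\[
r_{12}^{-2s}\Big(\frac{r_{13}^{2s}}{r_{23}^{2s}}+\frac{r_{23}^{2s}}{r_{13}^{2s}}\Big)\ge2r_{12}^{-2s},
\]
and hence by Lemma \ref{pair} the constant cannot be improved.
\end{proof}

\section{Explicit bounds for the many-particle constant}

From now on $0<s\le1$ and $d>2s$. We write $V=\sum_{i<j}r_{ij}^{-2s}$. Theorem \ref{bounds} is the combination of the three results in this section.

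\subsection{The lower bound}
The idea is to give each particle $N$ poles of equal weight, namely the other particles and the point at infinity.

\begin{prop}\label{lower}
We have $\kappa_N\ge G_N\,\E\,\theta_N^s$, with equality when $N=2$.
\end{prop}

\begin{proof}
Take $n=N$ and $\alpha_j=\nu/N$, and let $\sigma=\sum_{j<k}\tau_j\tau_k$. Since $t\mapsto t^s$ is concave,
\[
\Big(\sum_{j<k}\tau_j\tau_kV_{jk}\Big)^s\ge\sigma^{s-1}\sum_{j<k}\tau_j\tau_kV_{jk}^s .
\]
By symmetry $\E[\sigma^{s-1}\tau_j\tau_k]$ does not depend on the pair, so it equals $\binom N2^{-1}\E\sigma^s$. Hence
\[
W\ge\beta\sum_{j<k}V_{jk}^s,\qquad\beta=\binom N2^{-1}B\,\E\sigma^s .
\]
We apply Theorem \ref{multi} in the variable $x_i$, with poles at $\infty$ and at the $x_j$, $j\ne i$. Summing over $i$, we get
\[
\cE(u)\ge\beta\int\Big(2V+\sum_{i<j<k}\frac{r_{ij}^{4s}+r_{ik}^{4s}+r_{jk}^{4s}}{(r_{ij}r_{ik}r_{jk})^{2s}}\Big)|u|^2\,dx .
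\]
As $a^2+b^2+c^2\ge ab+bc+ca$, each term in the last sum is at least $r_{ij}^{-2s}+r_{ik}^{-2s}+r_{jk}^{-2s}$. Every pair lies in $N-2$ triples, so the bracket is at least $NV$. Thus $\kappa_N\ge N\beta=G_N\,\E\,\theta_N^s$. When $N=2$ this number is $2H$ by \eqref{two}, and Lemma \ref{pair} gives equality.
\end{proof}

\begin{lem}
The estimate \eqref{moment} holds.
\end{lem}

\begin{proof}
Let $\alpha=\nu/N$. By \eqref{dirmom} we have $\E\sigma=\binom N2\alpha^2/(\nu(\nu+1))$, that is, $\E\theta_N=\nu/(\nu+1)$. In $\sigma^2$ we group the products of two pairs according to whether the pairs coincide, share one index or are disjoint. This gives
\begin{multline*}
\nu(\nu+1)(\nu+2)(\nu+3)\,\E\sigma^2\\
=\frac{N(N-1)\alpha^2}4\Big(2(\alpha+1)^2+4(N-2)\alpha(\alpha+1)+(N-2)(N-3)\alpha^2\Big),
\end{multline*}
which simplifies to
\[
\E\theta_N^2=\frac{\nu\big(\nu^2+4\nu+\frac{2N}{N-1}\big)}{(\nu+1)(\nu+2)(\nu+3)} .
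\]
By H\"older's inequality, $(\E\theta_N)^{2-s}\le\E\theta_N^s\,(\E\theta_N^2)^{1-s}$. This is the first inequality in \eqref{moment}. The second holds because $2N/(N-1)\le4$.
\end{proof}

\subsection{The upper bound}
As usual in such problems, a Gaussian is a good trial function once the motion of the centre of mass is removed.

\begin{prop}\label{upper}
We have $\kappa_N\le G_N$.
\end{prop}

\begin{proof}
By density, \eqref{many} holds for Schwartz functions. Let $\bar x=\frac1N\sum x_i$, let $\varepsilon>0$, and let $u$ be the multiple of
\[
\exp\Big(-\frac14\sum_i|x_i-\bar x|^2-\frac{\varepsilon N}4|\bar x|^2\Big)
\]
with $\|u\|_2=1$. Let $Z$ be a standard Gaussian vector in $\R^d$. Under the density $|u|^2$, the vector $x_i-x_j$ has the law of $\sqrt2Z$. Under the density $|\hat u|^2$, the frequency $\xi_i$ has the law of $\big(\frac{N-1+\varepsilon}{4N}\big)^{1/2}Z$. Since the mean of $|Z|^{2t}$ is $2^t\Gamma(d/2+t)/\Gamma(d/2)$, we obtain
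\[
\cE(u)=N\Big(\frac{N-1+\varepsilon}{2N}\Big)^s\frac{\Gamma(d/2+s)}{\Gamma(d/2)},\qquad
\int V|u|^2=\binom N24^{-s}\frac{\Gamma(d/2-s)}{\Gamma(d/2)} .
\]
The quotient of these two numbers tends to $G_N$ as $\varepsilon\to0$.
\end{proof}

\section{The sharp constant near the critical order}

To reach the constant $2H$, each of the other particles must carry the weight $\nu/2$. For $N\ge4$ the total weight then exceeds $\nu$, and Proposition \ref{product} cannot be applied to the whole product. We shall apply it to the individual factors and estimate their interaction, which is a three-body term. In \cite{HHLT} a term of this kind is absorbed by spending part of the kinetic energy, at the cost of lowering the constant. Here we absorb it by inserting further factors which are regular at the poles, and this leaves the constant unchanged.

Except in the two final proofs, we assume in this section that $\nu<1/4$. Then $d\in\{1,2\}$ and $1/4<s<1$. The letters $C,C_1$ stand for absolute constants. We have
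\[
(-\Delta)^s\Phi(x)=c_{d,s}\,\mathrm{p.v.}\!\int_{\R^d}\frac{\Phi(x)-\Phi(y)}{|x-y|^{d+2s}}\,dy,\qquad
c_{d,s}=\frac{4^s\Gamma(d/2+s)}{\pi^{d/2}|\Gamma(-s)|}\le C(1-s),
\]
and we write $R[\Phi]=(-\Delta)^s\Phi/\Phi$. Suppose that $\Phi>0$ is locally integrable, bounded near infinity and smooth near the support of a real valued $f\in C_0^\infty(\R^d)$. Integrating the inequality
\[
(f(x)-f(y))^2\ge(\Phi(x)-\Phi(y))\Big(\frac{f(x)^2}{\Phi(x)}-\frac{f(y)^2}{\Phi(y)}\Big)
\]
against the kernel, one gets the ground state inequality of Frank, Lieb and Seiringer \cite{FLS}:
\begin{equation}\label{picone}
\langle(-\Delta)^sf,f\rangle\ge\int_{\R^d}R[\Phi]\,f^2\,dx .
\end{equation}

\subsection{Single factors and their interaction}
For $0<\alpha<\nu$ we define
\[
\Lambda(\alpha)=4^s\frac{\Gamma(\alpha+s)\Gamma(\nu-\alpha+s)}{\Gamma(\alpha)\Gamma(\nu-\alpha)} ,
\]
so that $\Lambda(\nu/2)=H$.

\begin{lem}\label{single}
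Let $q(x)=|x-c|^2+h^2$ and $0<\alpha<\nu$.
\begin{enumerate}
\item If $h=0$, then $R[q^{-\alpha}]=\Lambda(\alpha)|x-c|^{-2s}$. Moreover, $\Lambda(\alpha)\ge\alpha(\nu-\alpha)$.
\item If $h>0$, then $R[q^{-\alpha}]\ge\alpha\,(h/q)^{2s}$.
\end{enumerate}
\end{lem}

\begin{proof}
We use Proposition \ref{product} for the two functions $q$ and $1$, with weights $\alpha$ and $\nu-\alpha$. It gives
\[
R[q^{-\alpha}]=B\,\E\Big(\frac{\tau_1^2h^2}{q^2}+\frac{\tau_1\tau_2}{q}\Big)^s .
\]
If $h=0$, the formula in (1) follows from \eqref{dirmom}. If $h>0$, we drop the second term and obtain the lower bound $4^s\frac{\Gamma(\alpha+2s)}{\Gamma(\alpha)}(h/q)^{2s}$. The stated estimates follow since $4^s\ge\sqrt2$, $\Gamma\ge0.88$ on $(0,\infty)$, and $1/\Gamma(t)\ge t$ for $0<t\le1$.
\end{proof}

The next lemma serves as our Leibniz rule. It is essential that the error contains no terms with $a=b$.

\begin{lem}\label{leibniz}
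Let $q_a(y)=|y-c_a|^2+h_a^2$ be finitely many functions, and let $\alpha_a>0$ satisfy $A:=\sum\alpha_a\le1/8$. Then at every point $x$ where all $q_a(x)>0$ we have
\[
R\Big[\prod_aq_a^{-\alpha_a}\Big]\ge\sum_aR[q_a^{-\alpha_a}]-C\sum_{a\ne b}\alpha_a\alpha_b\,(q_aq_b)^{-s/2}.
\]
\end{lem}

\begin{proof}
Put $\rho_a=q_a(x)^{1/2}$, $\ell_a(y)=\log(q_a(x)/q_a(y))$, $X_a=\alpha_a\ell_a$ and $G=\exp\sum_aX_a^+$. Then
\[
\sum_aR[q_a^{-\alpha_a}]-R\Big[\prod_aq_a^{-\alpha_a}\Big]=c_{d,s}\int\frac{e^{\sum X_a}-1-\sum_a(e^{X_a}-1)}{|x-y|^{d+2s}}\,dy .
\]
The numerator equals $\sum_b(e^{X_b}-1)(e^{\sum_{a<b}X_a}-1)$. Since $|e^z-1|\le|z|e^{z^+}$, its modulus is at most $G\sum_{a<b}|X_a||X_b|$. By the Cauchy--Schwarz inequality, it is therefore enough to show that
\begin{equation}\label{claim}
c_{d,s}\int\frac{\ell_a(y)^2\,G(y)}{|x-y|^{d+2s}}\,dy\le C\rho_a^{-2s}.
\end{equation}

The function $q_a^{1/2}$ is $1$-Lipschitz and is at least $|y-c_a|$. Let $|y-x|<r$. If $r\le\rho_a/2$, then $|\ell_a(y)|\le4r/\rho_a$. If $r>\rho_a/2$, then
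\[
-2\log\Big(1+\frac r{\rho_a}\Big)\le\ell_a(y)\le2\log\frac{2r}{|y-c_a|} .
\]
Let $m_r$ denote the mean over the ball $|y-x|<r$. The mean of a decreasing function of $|y-c_a|$ is largest when $c_a=x$. So in both cases
\[
m_r\big(e^{\ell_a^+/4}\big)\le C,\qquad m_r(\ell_a^4)\le C\log^4(1+r/\rho_a).
\]
By convexity and $2A\le1/4$, we have $G^2\le\sum_b\frac{\alpha_b}Ae^{\ell_b^+/4}$. Hence $m_r(G^2)\le C$, and consequently $m_r(\ell_a^2G)\le C\log^2(1+r/\rho_a)$. Writing $|x-y|^{-d-2s}=(d+2s)\int_{|x-y|}^\infty r^{-d-2s-1}dr$, we find that the integral in \eqref{claim} is at most
\[
C\int_0^\infty\log^2\Big(1+\frac r{\rho_a}\Big)\frac{dr}{r^{1+2s}}\le\frac{C}{1-s}\,\rho_a^{-2s}.
\]
As $c_{d,s}\le C(1-s)$, this proves \eqref{claim}.
\end{proof}

\subsection{The many-particle inequality}
We now choose the factors.

\begin{prop}\label{key}
There is an absolute constant $K\ge112$ such that $\kappa_N\ge2\Lambda(\alpha)$ whenever $\nu<1/4$ and
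\[
0<\alpha\le\min\Big\{\frac\nu2,\frac1{KN}\Big\}.
\]
\end{prop}

\begin{proof}
The collision set $\bigcup\{x_i=x_j\}$ is a finite union of subspaces of codimension $d>2s$. So the functions in $C_0^\infty$ which vanish near it are dense in $H^s(\R^{dN})$ (see \cite{AH}). By Fatou's lemma it suffices to treat a real valued $u$ of this kind. Choose $M$ so that all ratios $r_{li}/r_{ik}$ are at least $2^{-M}$ on the support of $u$. Let $\delta=K\alpha^2$, and note that $\delta\le\alpha/N<\nu$.

For each particle $l$ we consider the following function of $y\in\R^d$:
\[
\Phi_l(y)=\prod_{j\ne l}|y-x_j|^{-2\alpha}\;\prod_{(i,k)}\prod_t\big(|y-x_i|^2+t^2r_{ik}^2\big)^{-\delta t^{s/2}} .
\]
Here $(i,k)$ runs over the ordered pairs of distinct indices different from $l$, and $t$ runs over $\{1,2^{-1},\dots,2^{-M}\}$. Since $\sum_tt^{s/2}\le13$, the total weight is at most $N\alpha+13N^2\delta\le14/K\le1/8$. Thus Lemma \ref{leibniz} applies. In view of \eqref{picone}, used in each variable, it is enough to show that on the support of $u$
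\begin{equation}\label{goal}
\sum_lR[\Phi_l](x_l)\ge2\Lambda(\alpha)V .
\end{equation}
We put $w_{ij}=r_{ij}^{-s/2}$ and
\[
T=\sum_{(l,i,k)}w_{li}^3w_{ik},
\]
where the sum is over ordered triples of distinct indices.

First we consider the individual factors. By Lemma \ref{single}(1), those in the first product contribute exactly $2\Lambda(\alpha)V$. By Lemma \ref{single}(2), all the others contribute positive amounts. If $r_{li}\le r_{ik}$, one of our values of $t$ satisfies $r_{li}\le t\,r_{ik}\le2r_{li}$, and the corresponding factor of $\Phi_l$ contributes at least
\[
\delta t^{s/2}\Big(\frac{t\,r_{ik}}{r_{li}^2+t^2r_{ik}^2}\Big)^{2s}\ge\delta\Big(\frac{r_{li}}{r_{ik}}\Big)^{s/2}\Big(\frac2{5r_{li}}\Big)^{2s}\ge\frac4{25}\,\delta\,w_{li}^3w_{ik}.
\]
For such triples $w_{li}^3w_{ik}\ge w_{ki}^3w_{il}$, so they account for at least half of $T$. Hence the individual factors contribute at least
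\begin{equation}\label{gain}
2\Lambda(\alpha)V+\frac2{25}\,\delta\,T .
\end{equation}

Next we estimate the error terms in Lemma \ref{leibniz}. Summing two geometric series, we get
\[
\sum_tt^{s/2}\big(r_{li}^2+t^2r_{ik}^2\big)^{-s/2}\le\sum_t\min\big\{t^{s/2}w_{li}^2,\ t^{-s/2}w_{ik}^2\big\}\le26\,w_{li}w_{ik}.
\]
So, with $P_l=\sum_{j\ne l}w_{lj}^2$ and $S_l=\sum_{(i,k)}w_{li}w_{ik}$, the total error is at most
\[
C\sum_l\Big(\alpha^2\sum_{(j,k)}w_{lj}^2w_{lk}^2+\alpha\delta\,P_lS_l+\delta^2S_l^2\Big).
\]
The inequality $2a^2b^2\le a^3b+ab^3$ shows that $\sum_{(l,i,k)}w_{li}^2w_{ik}^2\le T$. This bounds the sum in the first term by $T$. By the Cauchy--Schwarz inequality it also gives $\sum_lS_l^2\le N^2T$. In $\sum_lP_lS_l$, the terms $w_{lj}^2w_{li}w_{ik}$ with $j=i$ add up to $T$. For $j\ne i$ we use
\[
w_{lj}^2w_{li}w_{ik}\le\frac23\,w_{jl}^3w_{li}+\frac13\,w_{ki}^3w_{il},
\]
and these terms add up to at most $(N-2)T$. Therefore the total error is at most
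\[
C_1\big(\alpha^2+N\alpha\delta+N^2\delta^2\big)T=C_1\alpha^2\big(1+KN\alpha+(KN\alpha)^2\big)T\le3C_1\alpha^2T ,
\]
where $C_1$ does not depend on $K$ or $M$. If we fix $K=\max\{112,\,75C_1/2\}$, this does not exceed the last term of \eqref{gain}. This proves \eqref{goal} and the proposition.
\end{proof}

We can now prove the remaining results stated in the introduction. Here $\nu>0$ is again arbitrary.

\begin{proof}[Proof of Theorem \ref{exact}]
Let $c_0=4/K$. If $N(d-2s)\le c_0$, then $\nu/2\le1/(KN)$, and in particular $\nu<1/4$. Proposition \ref{key} with $\alpha=\nu/2$ gives $\kappa_N\ge2H$. The reverse inequality is Lemma \ref{pair}.

For the second assertion, note that $G_N\le2G_2/N$ since $s\le1$. By \eqref{two} and \eqref{moment} we also have $2H=G_2\,\E\,\theta_2^s\ge G_2\,\nu/(\nu+1)$. Hence, by Proposition \ref{upper},
\[
\kappa_N\le G_N\le\frac{2(\nu+1)}{N\nu}\cdot2H ,
\]
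and the fraction is less than $1$ precisely when $(N-2)(d-2s)>4$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{size}]
The upper bound follows from Lemma \ref{pair} and Proposition \ref{upper}. If $\nu\ge1/4$, Theorem \ref{bounds} gives $\kappa_N\ge G_N/5$. If $\nu/2\le1/(KN)$, then $\kappa_N=2H$ by Theorem \ref{exact}. In the remaining case we take $\alpha=1/(KN)$ in Proposition \ref{key} and use Lemma \ref{single}(1), which gives
\[
\kappa_N\ge2\alpha(\nu-\alpha)\ge\frac{\nu}{KN}.
\]
In this case $d\le2$ and $B=4^s\nu\,\Gamma(d/2+s)/\Gamma(\nu+1)\le6\nu$. So $G_N\le4B/N\le24\nu/N$, and we conclude that $\kappa_N\ge G_N/(24K)$.
\end{proof}

\begin{rem}
Theorem \ref{multi} holds for all orders, but Sections 4 and 5 use $s\le1$, through concavity and through \eqref{picone}. We do not know whether $\kappa_N=2H$ also holds in dimensions $d\ge3$ when $s$ is close to $d/2$.
\end{rem}

\end{document}
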